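\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Df}{Definition}[section]
\newtheorem{Th}[Df]{Theorem}
\newtheorem{Prop}[Df]{Proposition}
\newtheorem{Lem}[Df]{Lemma}

\newcommand{\rate}{\mathcal{R}}
\newcommand{\upsi}{\underline{\psi}}
\newcommand{\uphi}{\underline{\varphi}}

\title{Large deviation for return times without coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the large deviation estimates of Coutinho, Rousseau and Saussol for the return time of a point to its $r$-neighbourhood. Both estimates follow from one application of Fubini's theorem, with no covering argument and without Kac's lemma.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a separable metric space, $\mathcal{A}$ a $\sigma$-algebra containing the Borel sets, and $g:X\to X$ a measurable map preserving a probability measure $\mu$ on $\mathcal{A}$. For $A\in\mathcal{A}$, put
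$$\tau_A(x)=\inf\{k\geq 1: g^kx\in A\}.$$
By Poincar\'e's theorem this time is finite almost everywhere on $A$, and Kac \cite{Kac} showed that its mean on $A$ is $1/\mu(A)$ if $\mu$ is ergodic and $\mu(A)>0$. Since the work of Boshernitzan \cite{Bos}, much attention has gone to the case where $A$ is a small open ball around the starting point, that is, to
$$\tau_r(x)=\tau_{B(x,r)}(x)=\inf\{k\geq1: d(g^kx,x)<r\}.$$
For subsets of Euclidean space, Barreira and Saussol \cite{BS} bounded the growth exponents of $\tau_r(x)$ by the pointwise dimensions of $\mu$. Saussol \cite{S06} obtained equality for a class of rapidly mixing systems. For such a system, with a measure of exact dimension $d_\mu$, the typical size of $\tau_r$ is thus $r^{-d_\mu}$.

Large deviations have been studied for several kinds of return times. Abadi and Vaienti \cite{AV} treated the first return of a cylinder to itself, Chazottes and Leplaideur \cite{CL} the successive returns to a fixed set, and Jain and Bansal \cite{JB} the repetition time of the first $n$ symbols of a mixing process. In \cite{CRS}, Coutinho, Rousseau and Saussol bounded
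$$\mu\left(\tau_r\geq r^{-d_\mu-\epsilon}\right)\quad\mbox{and}\quad \mu\left(\tau_r\leq r^{-d_\mu+\epsilon}\right)$$
for a general system, in terms of a rate for dimension and a rate for fast returns. Later, Caby, Faranda, Mantica, Vaienti and Yiou \cite{CFMVY} considered hitting times of balls. On shift spaces, exact rate functions were found by Abadi, Amorim, Chazottes and Gallo \cite{AACG} and by Cuneo and Raqu\'epas \cite{CR}, under Gibbs or decoupling assumptions. These works do not contain the general theorem of \cite{CRS}, and the original proof is the only one we know of.

Our purpose is to simplify that proof, which follows the method of \cite{S09}. For each of the two tails, it covers a set of good points by balls whose halves are disjoint, estimates the number of balls, and adds up their contributions. For the upper tail, each contribution is controlled by Kac's lemma. Here no family of balls is chosen or counted. We use instead the identity
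\begin{equation}\label{fubini}
\int_E\mu(B(x,\rho))\,d\mu(x)=\int_X\mu(E\cap B(y,\rho))\,d\mu(y)\qquad(E\in\mathcal{A},\ \rho>0),
\end{equation}
which holds because, by Fubini's theorem, both sides are the $\mu\otimes\mu$-measure of $\{(x,y): x\in E,\ d(x,y)<\rho\}$. It turns the two estimates into two cases of one lemma.

The ingredients are classical. Fubini's theorem on balls of half the radius is used to bound averaging operators on metric measure spaces, see Aldaz \cite{Al} and Aldaz and Caldera \cite{AC}. The disjointness argument that takes the place of Kac's lemma is Poincar\'e's, and it appears in quantitative recurrence in \cite{Bos} and \cite[Lemma 2.5]{Sh}. The exceptional sets, and the comparison of $\tau_r$ with the return time to a ball of radius $2r$, come from \cite{CRS}. Our contribution is to combine these through \eqref{fubini}. No result of the cited papers is needed in the proofs.

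Section \ref{statement} contains the definitions of the rates and the statement of the theorem. Section \ref{proofs} gives the proof, and ends with a sharper bound for fast returns in Euclidean space.

\section{Large deviation estimates for return times in a metric space}\label{statement}

\begin{Df}
We say that $\mu$ is exact dimensional, with dimension $d_\mu$, if
$$\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}=d_\mu\quad\mbox{for $\mu$-almost every } x.$$
\end{Df}

The rate of a family of measurable sets $(E_r)$, indexed by small $r>0$, is
$$\rate(E_r)=\liminf_{r\to0}\frac{\log\mu(E_r)}{\log r}\in[0,+\infty],$$
where $\log 0=-\infty$. In this notation, the two rate functions of \cite{CRS} are the following. The first measures how rarely a ball is too light or too heavy.

\begin{Df}
For $\delta>0$, let
$$L_\delta(r)=\left\{x:\mu(B(x,r))<r^{d_\mu+\delta}\right\},\qquad H_\delta(r)=\left\{x:\mu(B(x,r))>r^{d_\mu-\delta}\right\}.$$
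The exponential rate for dimension is given by $\upsi(\delta)=\rate(L_\delta(r))$ and $\upsi(-\delta)=\rate(H_\delta(r))$.
\end{Df}

The second measures how rarely a noticeable part of a ball comes back early. We write $\mu_B=\mu(\,\cdot\cap B)/\mu(B)$, and $\mu_B=0$ if $\mu(B)=0$. The centres of null balls form a null set, so conventions about them do not affect any rate.

\begin{Df}
Fix any constant $C>0$. For $a,\epsilon>0$, let
$$Q_{a,\epsilon}(r)=\left\{z:\mu_{B(z,2r)}\left(\tau_{B(z,2r)}\leq r^{-d_\mu+\epsilon}\right)\geq Cr^a\right\}.$$
The exponential rate for fast return times is $\uphi(a,\epsilon)=\rate(Q_{a,\epsilon}(r))$.
\end{Df}

Since $X$ is separable, the functions $(x,y)\mapsto d(g^kx,y)$, $k\geq0$, are $\mathcal{A}\otimes\mathcal{A}$-measurable. This justifies \eqref{fubini}, and shows that $\tau_r$ and the sets above are measurable.

The main result reads as follows.

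\begin{Th}[{\cite[Theorem 2.5]{CRS}}]\label{main}
If $\mu$ is exact dimensional, then for every $\epsilon>0$,
\begin{align}
\liminf_{r\to0}\frac{\log\mu\left(\tau_r\geq r^{-d_\mu-\epsilon}\right)}{\log r}
&\geq\sup_{\gamma\in(0,1)}\min\left\{(1-\gamma)\epsilon,\ \upsi(\gamma\epsilon)\right\},\label{slow}\\
\liminf_{r\to0}\frac{\log\mu\left(\tau_r\leq r^{-d_\mu+\epsilon}\right)}{\log r}
&\geq\sup_{\substack{\gamma\in(0,1)\\ a,\epsilon''>0}}\min\left\{a-\gamma\epsilon-\epsilon'',\ \upsi(\gamma\epsilon),\ \uphi(a,\epsilon),\ \upsi(-\epsilon'')\right\}.\label{fast}
\end{align}
\end{Th}

In \cite{CRS} the space is compact, hence separable, and the suprema are written as maxima. The system need not be ergodic or invertible, and no doubling property is assumed.

In Euclidean space, the same argument removes from \eqref{fast} the loss $\gamma\epsilon+\epsilon''$ and both occurrences of $\upsi$; see Proposition \ref{euclid}.

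\section{Proof of the main result}\label{proofs}

Because $\log(cr)\sim\log r$ for fixed $c>0$, and $\mu(E\cup F)\leq2\max\{\mu(E),\mu(F)\}$, a rate is unchanged when $r$ is replaced by $cr$, and the rate of a finite union is the smallest of the rates. Passing to subsets can only increase a rate.

The following lemma involves no dynamics.

\begin{Lem}\label{key}
Let $b\in\mathbb{R}$ and $K>0$, and let $(E_r)$ be measurable sets such that
$$\mu(E_r\cap B(y,r/2))\leq Kr^{d_\mu+b}\quad\mbox{for all } y\in X \mbox{ and } r\in(0,1).$$
Then $\rate(E_r)\geq\min\{b-\delta,\upsi(\delta)\}$ for every $\delta>0$.
\end{Lem}

\begin{proof}
By the definition of $L_\delta$ and by \eqref{fubini},
$$(r/2)^{d_\mu+\delta}\mu\big(E_r\setminus L_\delta(r/2)\big)\leq\int_{E_r}\mu(B(x,r/2))\,d\mu(x)=\int_X\mu(E_r\cap B(y,r/2))\,d\mu(y)\leq Kr^{d_\mu+b}.$$
So $E_r\setminus L_\delta(r/2)$ has rate at least $b-\delta$, while $L_\delta(r/2)$ has rate $\upsi(\delta)$.
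\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\gamma\in(0,1)$ and $a,\epsilon''>0$. We apply the lemma twice with $\delta=\gamma\epsilon$. Each time we write $S=E_r\cap B(y,r/2)$, so that any two points of $S$ are at distance less than $r$.

\smallskip
\emph{Slow returns.} Take $t=r^{-d_\mu-\epsilon}$ and $E_r=\{\tau_r\geq t\}$. If $x$ and $g^kx$ both lie in $S$ with $k\geq1$, then $k\geq\tau_r(x)\geq t$. Hence the $\lceil t\rceil$ sets $g^{-j}S$, $0\leq j<t$, are pairwise disjoint. Each has measure $\mu(S)$, so
$$\mu(S)\leq 1/t=r^{d_\mu+\epsilon}.$$
The lemma with $b=\epsilon$ gives \eqref{slow}.

\smallskip
\emph{Fast returns.} Take $t=r^{-d_\mu+\epsilon}$ and $E_r=\{\tau_r\leq t\}\setminus\big(Q_{a,\epsilon}(r)\cup H_{\epsilon''}(2r)\big)$. If $S$ is not empty, pick $z\in S$ and put $B=B(z,2r)$. Every $x\in S$ satisfies $d(x,z)<r$, and $d(g^kx,x)<r$ for some $1\leq k\leq t$. Thus $S\subset B\cap\{\tau_B\leq t\}$. As $z$ lies in neither $Q_{a,\epsilon}(r)$ nor $H_{\epsilon''}(2r)$,
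\begin{equation}\label{local}
\mu(S)\leq Cr^a\mu(B(z,2r))\leq Cr^a(2r)^{d_\mu-\epsilon''}.
\end{equation}
The lemma with $b=a-\epsilon''$ gives $\rate(E_r)\geq\min\{a-\epsilon''-\gamma\epsilon,\upsi(\gamma\epsilon)\}$. The two sets removed from $\{\tau_r\leq t\}$ have rates $\uphi(a,\epsilon)$ and $\upsi(-\epsilon'')$, and \eqref{fast} follows.
\end{proof}

We close with a by-product of the argument. The centre $y$ in \eqref{fubini} need not be distributed according to $\mu$, and Lebesgue measure gives a better bound when it is available.

\begin{Prop}\label{euclid}
If $X\subset\mathbb{R}^n$ carries the Euclidean distance and $\mu$ is exact dimensional, then for every $\epsilon>0$,
$$\liminf_{r\to0}\frac{\log\mu\left(\tau_r\leq r^{-d_\mu+\epsilon}\right)}{\log r}\geq\sup_{a>0}\min\left\{a,\ \uphi(a,\epsilon)\right\}.$$
\end{Prop}

\begin{proof}
Let $E_r=\{\tau_r\leq r^{-d_\mu+\epsilon}\}\setminus Q_{a,\epsilon}(r)$, and write $B(y,\rho)=\{x\in X:|x-y|<\rho\}$ for all $y\in\mathbb{R}^n$. If $S=E_r\cap B(y,r/2)$ contains a point $z$, the first inequality in \eqref{local} holds for the same reason as before, and $B(z,2r)\subset B(y,5r/2)$. Therefore
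$$\mu(E_r\cap B(y,r/2))\leq Cr^a\mu(B(y,5r/2))\quad\mbox{for all } y\in\mathbb{R}^n.$$
Integrate in $y$ with respect to Lebesgue measure and divide by the volume of the unit ball. By Fubini's theorem, $(r/2)^n\mu(E_r)\leq Cr^a(5r/2)^n$, that is, $\mu(E_r)\leq5^nCr^a$. So $E_r$ has rate at least $a$, while $Q_{a,\epsilon}(r)$ has rate $\uphi(a,\epsilon)$.
\end{proof}

\end{document}
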